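\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,stmaryrd,hyperref}
\usepackage[a4paper,textwidth=14.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\epsilon}
\newcommand{\x}{\bar{x}}
\newcommand{\y}{\bar{y}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
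\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Derivation of Navier--Stokes-membrane equations for large deformations of thin porous elastic layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a periodically perforated hyperelastic layer which moves in a viscous incompressible fluid in three dimensions. Its thickness and period are of order $\e$, and its elastic modulus is of order $1/\e$. The Navier--Stokes equations are coupled to undamped nonlinear elastodynamics across the moving pore walls, without linearization or regularization. Starting from a stretched layer at rest, we derive the limit $\e\to0$. It consists of the Navier--Stokes equations coupled to a moving nonlinear membrane, whose energy is given by a cell problem. For a layer of bounded density these are Peskin's immersed boundary equations.

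On every time interval on which the limit solution is smooth and its microstructure is stable, the microscopic problem has a unique smooth solution for small $\e$. This solution converges uniformly with rate $\e$ and has an asymptotic expansion to every order. Every connected periodic layer is shown to be stable under a small biaxial tension. The first corrector yields a filtration law across the moving membrane, with a permeability that depends on the strain.
\end{abstract}

\section{Introduction}

Cell layers, filters and fabrics are thin, porous and soft, and a surrounding flow often moves them by much more than their thickness. In analysis and simulation they are replaced by elastic surfaces, which move with the fluid and produce a jump of its stress. The immersed boundary equations \cite{Peskin} are the best known model of this kind, and permeability is added to them through a postulated Darcy law \cite{KimPeskin}. There is a substantial existence theory for fluids coupled to moving elastic surfaces, see for example \cite{GKMS,MuhaCanic}. In these works the surface equation and the coupling conditions are the starting point. It is natural to ask whether they follow from the three-dimensional equations for the fluid and the solid.

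Gahn, J\"ager and Neuss-Radu \cite{GJN} answered this question for a linear model. They considered Stokes flow and a linearly elastic porous layer, coupled on a fixed interface, and obtained a Stokes-plate system by homogenization and dimension reduction. They left two tasks open: to remove the linearized coupling together with the restriction to small deformations, and to find the flux through the layer. Gahn and Neuss-Radu \cite{GN} later derived permeable membrane and plate models from a different scaling, again for linear equations in a fixed geometry.

In this paper we carry out homogenization and dimension reduction for the nonlinear free boundary problem. The displacements, rotations and strains of the layer are of order one, so that every pore travels over many periods and changes its shape. The limit is a nonlinear membrane in a Navier--Stokes fluid, and the first corrector gives the flux through it. To our knowledge, this is the first derivation of a moving elastic surface in a fluid from three-dimensional nonlinear elasticity, with or without pores. We work with lateral periodicity, smooth solutions starting from rest, and a stability condition which excludes buckling. The stiffness has the membrane scaling. Remark \ref{rem:scaling} shows that the plate scaling of \cite{GJN} permits no deformation of order one in this geometry.

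The main difficulty is the existence of the microscopic solution on a time interval independent of $\e$. The theory of Coutand and Shkoller \cite{CS} for quasilinear elastodynamics in a viscous fluid is local in time, and the natural time scale of a pore is $\e$. A direct estimate of spatial derivatives therefore produces constants of size $e^{Ct/\e}$. We prove that the inverse of the linearized problem is bounded by powers of $1/\e$ in all Sobolev norms. Time derivatives are estimated first, because the coefficients vary slowly in time. Inertia is then treated as a source term. In the remaining problem the elastic energy at the pore walls has a good sign, and viscosity controls the tangential derivatives without a Gronwall argument. An approximate solution with residual smaller than every power of $\e$ can then be corrected to an exact one.

We mention further related work and the origin of our tools. Linear dimension reduction for a plate in a fluid is treated in \cite{OPS}. Stokes flow has been homogenized in pores with prescribed motion \cite{WP}, and around spherical grains whose radii evolve by a reaction \cite{GPPW}. Without a fluid, static nonlinear membranes were derived in \cite{BFF,LDR}, and long-time existence for thin plates with small deflections was proved in \cite{AMM}. Our stability condition is the one introduced for periodic solids by Geymonat, M\"uller and Triantafyllidis \cite{GMT}. The use of time derivatives in Lagrangian coordinates follows \cite{CS}. The boundary layers are of the type known for rigid sieves and porous beds \cite{Conca,JM}. For the Nash--Moser iteration started from a very accurate approximation of a singular problem, see \cite{TZ}.

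The microscopic model is formulated in Section \ref{sec:micro}. Section \ref{sec:main} contains the macroscopic model and the main results, Theorems \ref{thm:main} and \ref{thm:flux}. In Section \ref{sec:apriori} we prove the \textit{a priori} estimates and an existence criterion. The cell problems are solved in Section \ref{sec:cell}. In Section \ref{sec:derivation} we construct the expansion and prove the main theorem, and in Section \ref{sec:flux} we derive the filtration law. Section \ref{sec:conclusion} is a conclusion. Two appendices contain auxiliary inequalities and the iteration scheme.

\section{Microscopic model}\label{sec:micro}

\subsection{The microscopic geometry}

Let $\Lambda\subset\R^2$ be a lattice such that the torus $\Sigma=\R^2/\Lambda$ has area one. We write $x=(\x,x_3)$, identify functions on $\Sigma$ with periodic functions, and put
\[
\Omega=\Sigma\times(-1,1),\qquad \Omega^\pm=\Omega\cap\{\pm x_3>0\},\qquad Z=\Sigma\times\R .
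\]
The solid part of the reference cell $Z$ is an open set $Z^s$ with smooth boundary $\Gamma$, whose closure lies in $\{|y_3|<h\}$ for some $h>0$. The fluid part is $Z^f=Z\setminus\overline{Z^s}$. The periodic lifts of these sets to $\R^3$ are $O^s$ and $O^f$. We assume that $O^s$ is connected and that $Z^f$ has no bounded component. The layer is perforated if $Z^f$ is connected, but layers without holes are also allowed. For small $\e$ with $1/\e\in\N$ we define
\[
\Omega_\e^s=\{x\in\Omega: x/\e\in O^s\},\qquad
\Omega_\e^f=\{x\in\Omega: x/\e\in O^f\},\qquad \Gamma_\e=\partial\Omega^s_\e .
\]

\noindent\textbf{Notations:} The unit normal $\nu$ points out of the solid, and $\jump{\cdot}$ denotes a jump, taken on $\Sigma$ as the upper minus the lower value. A \emph{deformation} is a map $\phi$ on $\R^2\times[-1,1]$ such that $\phi-\id$ is periodic. \emph{Smooth} means $C^\infty$ up to the boundary in each phase. We fix smooth functions $\chi^\pm(y_3)$ with values in $[0,1]$, equal to $0$ for $\pm y_3\le h$ and to $1$ for $\pm y_3\ge h+1$. Constants $c,C>0$ do not depend on $\e$. A quantity is $O(\e^\infty)$ if it is $O(\e^M)$ for every $M$.

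\subsection{The microscopic problem}

Let $\phi_\e(t,x)$ be the position of the solid or fluid particle which starts at $x$. The fluid occupies $\phi_\e(t,\Omega^f_\e)$, and its velocity $v$ is defined by $v\circ\phi_\e=\partial_t\phi_\e$. It satisfies the Navier--Stokes equations with stress $\sigma=2D(v)-pI$, where $D(v)=\sym\nabla v$. In Lagrangian coordinates this stress becomes
\[
P(\phi,p)=\bS(\nabla\phi)\nabla\partial_t\phi-p\cof\nabla\phi,
\qquad \bS(F)G=2\sym(GF^{-1})\cof F .
\]
The solid has stored energy $\e^{-1}W(x/\e,F)$ and density $\e^{-\beta}\rho(x/\e)$ with $\beta\in\{0,1\}$. The case $\beta=1$ is the heavy layer of \cite{GJN}. For $\beta=0$ the densities of solid and fluid are comparable. We look for a deformation $\phi_\e$ and a pressure $p_\e$ such that
\begin{equation}\label{eq:micro}
\begin{aligned}
\e^{-\beta}\rho(x/\e)\,\partial_t^2\phi_\e-\e^{-1}\Div DW(x/\e,\nabla\phi_\e)&=0 &&\text{in }\Omega^s_\e,\\
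\partial_t^2\phi_\e-\Div P(\phi_\e,p_\e)=f(t,\phi_\e),\qquad \det\nabla\phi_\e&=1&&\text{in }\Omega^f_\e,\\
\jump{\phi_\e}=0,\qquad \e^{-1}DW(x/\e,\nabla\phi_\e)\nu&=P(\phi_\e,p_\e)\nu&&\text{on }\Gamma_\e,\\
P(\phi_\e,p_\e)e_3&=0&&\text{for }x_3=\pm1,\\
(\phi_\e,p_\e)&=(\id,0)&&\text{for }t\le0 .
\end{aligned}
\end{equation}
Thus velocity and traction are continuous across the moving pore walls. The top and the bottom of the fluid are stress-free and move with it. The same fluid fills the pores and the bulk.

\begin{definition}
A \emph{cell equilibrium} with mean gradient $A\in\R^{3\times2}$ is a smooth map $\Psi:\overline{O^s}\to\R^3$ with $\det\nabla\Psi>0$, such that $\Psi-A\y$ is periodic and
\begin{equation}\label{eq:cell}
\Div_y DW(y,\nabla\Psi)=0\ \text{ in }Z^s,\qquad DW(y,\nabla\Psi)\nu=0\ \text{ on }\Gamma .
\end{equation}
It is \emph{stable} if there is $c>0$ with
\begin{equation}\label{eq:stable}
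\int_{O^s}D^2W(y,\nabla\Psi)\nabla\zeta:\nabla\zeta\,dy\ge c\int_{O^s}|\nabla\zeta|^2dy\qquad\text{for all }\zeta\in C_0^\infty(\R^3)^3 .
\end{equation}
\end{definition}

\noindent\textbf{Assumptions on the data:}
\begin{enumerate}[label=(A\arabic*)]
\item The energy $W(y,F)$ is smooth for $y\in\overline{Z^s}$ and $\det F>0$, and $W(y,RF)=W(y,F)$ for $R\in SO(3)$. The density $\rho$ is smooth and positive on $\overline{Z^s}$. The origin is chosen such that $\int_{Z^s}\rho\,y_3\,dy=0$.
\item\label{A2} The identity is a stable cell equilibrium. Its mean gradient is $A_0=(e_1|e_2)$.
\item\label{A3} The force $f:\R\times\R^3\to\R^3$ is smooth, bounded with all derivatives, $\Lambda$-periodic, and zero for $t\le0$.
\end{enumerate}
The reference configuration is thus prestressed. By Proposition \ref{prop:tension}, assumption \ref{A2} holds for every geometry as above and every material with positive linear elastic moduli, once the layer has been slightly stretched.

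\begin{remark}\label{rem:scaling}
Suppose instead that the layer is unstressed at rest, with $W(y,F)\ge c\dist^2(F,SO(3))$, and has modulus $\e^{-\gamma}$ with $\gamma>1$. The choice in \cite{GJN} is $\gamma=3$. Bounded elastic energy gives $\e^{-1}\int_{\Omega^s_\e}\dist^2(\nabla\phi_\e,SO(3))\to0$. Let $m_k$ be the mean of $\phi_\e$ over the solid in the cell with index $k\in\Lambda$, and fix $\lambda\in\Lambda$. The rigidity estimate of \cite{FJM}, applied on connected pieces containing both cells, shows that the length of $(m_{k+\lambda}-m_k)/\e$ tends to $|\lambda|$ in mean square. By periodicity, the mean of these vectors over $k$ is $(\lambda,0)$. Hence they converge to $(\lambda,0)$, and the limit layer can only be translated.
\end{remark}

\section{Statement of the main results}\label{sec:main}

\subsection{The macroscopic model}

For $A\in\R^{3\times 2}$ of rank two let $N_A=Ae_1\times Ae_2$ and $n_A=N_A/|N_A|$. A \emph{stable branch} consists of an open set $\cU\ni A_0$ of such matrices and a smooth family of diffeomorphisms $\Psi_A$ of $\R^3$, $A\in\cU$, with the following properties:
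\begin{itemize}
\item $\Psi_A-A\y$ is periodic, and $\Psi_A$ restricts to a stable cell equilibrium;
\item $\Psi_{A_0}=\id$ and $\int_{Z^s}\rho\,(\Psi_A-A\y)\,dy=0$;
\item $\nabla\Psi_A=(A|n_A)$ for large $|y_3|$, locally uniformly in $A$.
\end{itemize}
The values of $\Psi_A$ in the fluid only express that the deformed solid does not touch itself. A stable branch which is invariant under all rotations exists by Proposition \ref{prop:branch}. We fix any stable branch, without a restriction on its size. The membrane energy and the surface density are
\[
W_*(A)=\int_{Z^s}W(y,\nabla\Psi_A)\,dy,\qquad \rho_*=\beta\int_{Z^s}\rho\,dy .
\]
The macroscopic model asks for a deformation $\phi_0$, a pressure $p_0$ and a membrane position $X$ such that
\begin{equation}\label{eq:macro}
\begin{aligned}
\partial_t^2\phi_0-\Div P(\phi_0,p_0)=f(t,\phi_0),\qquad\det\nabla\phi_0&=1&&\text{in }\Omega^\pm,\\
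\phi_0^+=\phi_0^-=X,\qquad \rho_*\partial_t^2X-\Div_{\x}DW_*(\nabla X)&=\jump{P(\phi_0,p_0)}e_3&&\text{on }\Sigma,\\
P(\phi_0,p_0)e_3&=0&&\text{for }x_3=\pm1,\\
(\phi_0,p_0)&=(\id,0)&&\text{for }t\le0 .
\end{aligned}
\end{equation}
In Eulerian variables the first two lines say that $\Div v=0$, $\partial_tX=v(t,X)$ and
\[
\partial_tv+(v\cdot\nabla)v-\Delta v+\nabla p=f+\int_\Sigma\big(\Div_{\x}DW_*(\nabla X)-\rho_*\partial_t^2X\big)\,\delta_{X(t,\x)}\,d\x .
\]
For $\rho_*=0$ these are the immersed boundary equations. We call a solution of \eqref{eq:macro} on $[0,T]$ \emph{taut} if it is smooth, $\phi_0(t)$ is injective for every $t$, and $\nabla X$ takes values in $\cU$. The map $\phi_0(t)$ is then bi-Lipschitz, since its one-sided gradients on $\Sigma$ agree in tangential directions and have determinant one.

\subsection{Main theorem}

Let $F^\pm(t,\x)$ and $p^\pm_\Sigma(t,\x)$ be the traces of $\nabla\phi_0$ and $p_0$ on $\Sigma$. The motion at the pore scale is described by a map $Y(t,\x,y)$ and a pressure $\Pi_0(t,\x,y)$, constructed in Lemma \ref{lem:leading}. In the solid, $Y=\Psi_{\nabla X}$. In the fluid, $Y$ is the particle map of a Stokes flow around the deforming solid, and $(\nabla_yY,\Pi_0)$ tends rapidly to $(F^\pm,p_\Sigma^\pm)$ as $y_3\to\pm\infty$.

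\begin{theorem}\label{thm:main}
Assume (A1)--(A3).
\begin{enumerate}[label=(\roman*)]
\item There is a maximal $T^*\in(0,\infty]$ such that \eqref{eq:macro} has a taut solution on $[0,T]$ for every $T<T^*$. This solution is unique. For given $T$ we have $T^*\ge T$ if $f$ and finitely many of its derivatives are small.
\item For every $T<T^*$ and all sufficiently small $\e$, problem \eqref{eq:micro} has a unique smooth solution on $[0,T]$. The maps $\phi_\e(t)$ are bi-Lipschitz, uniformly in $t$ and $\e$.
\item The following relations, and all their time derivatives, hold uniformly for $t\in[0,T]$ and $\pm x_3>0$:
\begin{align*}
\phi_\e&=\phi_0+O(\e)&&\text{in }\Omega,\\
\nabla\phi_\e&=\nabla\phi_0+\big(\nabla_yY(t,\x,x/\e)-F^\pm\big)+O(\e)&&\text{in }\Omega^s_\e\cup\Omega^f_\e,\\
p_\e&=p_0+\big(\Pi_0(t,\x,x/\e)-p^\pm_\Sigma\big)+O(\e)&&\text{in }\Omega^f_\e .
\end{align*}
Moreover, $(\phi_\e,p_\e)$ differs from the sum \eqref{eq:app} of the complete asymptotic expansion by $O(\e^\infty)$, with all derivatives in each phase.
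\end{enumerate}
\end{theorem}

Parts (ii) and (iii) require no smallness of $f$, $T$ or the deformation. The limit membrane is impermeable, and the flow through it appears at the next order. Below, $\sigma^\pm$ are the traces of the macroscopic fluid stress on the membrane, and the index $\tan$ denotes the part orthogonal to $n_A$.

\begin{theorem}\label{thm:flux}
Let $T<T^*$ and $A=\nabla X(t,\x)$. There are smooth functions $\phi_1^\pm$ on $[0,T]\times\overline{\Omega^\pm}$ and $X_1$ on $[0,T]\times\Sigma$ such that, with $X^\e=X+\e X_1$ and $y=x/\e$,
\begin{equation}\label{eq:second}
\begin{aligned}
\phi_\e&=\phi_0^\pm+\e\phi_1^\pm+O(\e^2)&&\text{for }\pm x_3\ge\sqrt\e,\\
\phi_\e&=X^\e+\e(Y-A\y)+O(\e^2)&&\text{for }|x_3|\le h\e,
\end{aligned}
\end{equation}
together with all time derivatives. Let $v^{\e,\pm}$ be the Eulerian velocity of the motion $\phi_0^\pm+\e\phi_1^\pm$, extended smoothly across $\Sigma$. Then
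\begin{multline}\label{eq:darcy}
N_A\cdot\big(v^{\e,\pm}(t,X^\e)-\partial_tX^\e\big)=\e\Big(\kappa(A)\,\jump{\sigma}n_A\cdot n_A+\ell^+(A)\cdot(\sigma^+n_A)_{\tan}\\
+\ell^-(A)\cdot(\sigma^-n_A)_{\tan}+b^\pm(A):\partial_tA\Big)+O(\e^2).
\end{multline}
The coefficients $\kappa,\ell^\pm,b^\pm$ are smooth on $\cU$ and are given by Stokes problems in the deformed cell. The permeability $\kappa(A)$ is positive if the layer is perforated, and zero otherwise.
\end{theorem}

\section{\textit{A priori} estimates and existence of solutions}\label{sec:apriori}

We treat \eqref{eq:micro} and \eqref{eq:macro} together. In the microscopic case $\Omega^f=\Omega^f_\e$. In the macroscopic case $\Omega^f=\Omega^+\cup\Omega^-$, the function $X$ is the upper trace of the deformation, and powers of $\e$ in the estimates are replaced by $1$. We write
\[
a\lesssim b\qquad\text{if}\qquad a\le C\e^{-M}b,
\]
where $C$ and $M$ may depend on the order of differentiation but not on $\e$.

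A \emph{reference state} is a smooth pair $(\bar\phi,\bar p)$, equal to $(\id,0)$ for $t\le0$, such that $\bar\phi(t)$ is a bi-Lipschitz deformation for $t\le T$. In the macroscopic case we require $\nabla_{\x}\bar\phi|_\Sigma\in\cU$. In the microscopic case we require:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The bi-Lipschitz constants, and all derivatives $\partial_t^j(\e\nabla)^\alpha$ of $\bar\phi-\id$, $\nabla\bar\phi$ and $\bar p$ in each phase, are bounded uniformly in $\e$.
\item\label{R2} In $\Omega^s_\e$ we have $\nabla\bar\phi=\nabla\Psi_{A(t,\x)}(x/\e)+O(\e)$ for a continuous map $A:[0,T]\times\Sigma\to\cU$.
\end{enumerate}
All perturbations and data below vanish for $t\le0$. We denote by $\|\cdot\|_s$ the sum of the space-time $H^s$-norms of their components, each taken over $(-1,T)$ times the phase or surface on which it is defined. Let $w$ be a smooth perturbation of deformation and pressure, which may jump at the interface. We denote by $\cF(w)$ the list of residuals of $(\bar\phi,\bar p)+w$ in all equations and boundary conditions, including the jump of the deformation. We fix $d=10$.

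\begin{proposition}\label{prop:tame}
There is a radius $r_0=c\e^{M}$ with the following property. For smooth $w$ with $\|w\|_{2d}\le r_0$ and smooth $g$, the equation $\cF'(w)u=g$ has a unique smooth solution, and for all $s\in\N_0$
\begin{equation}\label{eq:tame}
\|u\|_s\lesssim G_s:=\|g\|_{s+d}+\mu_s\|g\|_d,\qquad \mu_s:=1+\|w\|_{s+d}.
\end{equation}
The same holds with the same constants if $T$ is replaced by any $t\in[0,T]$.
\end{proposition}

\begin{proof}
By scaling, the constants in the Sobolev, trace, extension and interpolation inequalities on the phases are $\lesssim1$. In particular, interpolation gives
\begin{equation}\label{eq:interp}
\mu_jG_{s-j}\lesssim G_s\qquad\text{for }0\le j\le s .
\end{equation}

\noindent\textbf{Step 1:} \textit{(Weak formulation)}
Write $u=(\eta,q)$. We extend the prescribed jump of $\eta$ into a collar of the interface and subtract it. Then $\eta$ is continuous, and by the Moser product estimates the new data, again called $g$, satisfy $\|g\|_{s+4}\lesssim G_s$. Here $G_s$ still refers to the original data.

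Let $(\phi,p)=(\bar\phi,\bar p)+w$, $\bS=\bS(\nabla\phi)$ and $B=\cof\nabla\phi$. Let $\bL$ be the derivative of $F\mapsto\bS(F)\nabla\partial_t\phi-p\cof F$ at $\nabla\phi$. In the microscopic case we put $\bA=D^2W(x/\e,\nabla\phi)$ and
\[
|\zeta|^2=\int_{\Omega^f}\zeta\cdot\zeta+\e^{-\beta}\!\int_{\Omega^s_\e}\rho\,\zeta\cdot\zeta,\quad
|\zeta|_{e}^2=\frac1\e\int_{\Omega^s_\e}\nabla\zeta:\nabla\zeta,\quad
a(\eta,\zeta)=\frac1\e\int_{\Omega^s_\e}\bA\nabla\eta:\nabla\zeta .
\]
In the macroscopic case we put $\bA=D^2W_*(\nabla X)$ and
\[
|\zeta|^2=\int_{\Omega^f}\zeta\cdot\zeta+\rho_*\int_\Sigma\zeta\cdot\zeta,\quad
|\zeta|_e^2=\int_\Sigma\nabla_{\x}\zeta:\nabla_{\x}\zeta,\quad
a(\eta,\zeta)=\int_\Sigma\bA\nabla_{\x}\eta:\nabla_{\x}\zeta .
\]
The scalar product of $|\cdot|$ is $(\cdot,\cdot)$. The norms of $H^1(\Omega^f)$ and $L^2(\Omega^f)$ are $\|\cdot\|_f$ and $\|\cdot\|$. The linearized problem is the case $\delta=0$ of
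\begin{equation}\label{eq:weak}
\begin{gathered}
(\partial_t^2\eta,\zeta)+a(\eta,\zeta)+\int_{\Omega^f}\big(\bS\nabla\partial_t\eta+\bL\nabla\eta-qB\big):\nabla\zeta-\int_{\Omega^f}\nabla f(t,\phi)\eta\cdot\zeta=\langle g,\zeta\rangle,\\
\partial_t(B:\nabla\eta)+\delta q=\partial_tr\quad\text{in }\Omega^f,
\end{gathered}
\end{equation}
for all $\zeta\in H^1(\Omega)^3$ with $|\zeta|_e<\infty$. Here $r$ is the component of $g$ in the volume constraint. The functional $\langle g,\cdot\rangle$ consists of volume and surface integrals, and $|\langle g,\zeta\rangle|\lesssim\|g(t)\|_{L^2}(|\zeta|+\|\zeta\|_f)$.

For a suitable $r_0$, the derivatives $\partial_t^j(\e\nabla)^\alpha$ of all coefficients with $j+|\alpha|\le3$ are bounded by $C$. The space-time $C^{j+4}$-norms of the coefficients are $\lesssim\mu_j$. Moreover,
\begin{equation}\label{eq:coercive}
a(\zeta,\zeta)\ge c|\zeta|_e^2-C\|\zeta\|_f^2,\qquad
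\int_{\Omega^f}\bS\nabla\zeta:\nabla\zeta\ge c\|\zeta\|_f^2-C\|\zeta\|^2 .
\end{equation}
Both inequalities persist under uniformly small changes of the coefficients, so it suffices to check them for $w=0$. The second is Lemma \ref{lem:korn}. For the first, choose functions $\theta_i(\x)$ with small supports and $\sum\theta_i^2=1$, independently of $\e$. On each support we freeze $A(t,\x)$ in \ref{R2} and apply the rescaled inequality \eqref{eq:stable} to $\theta_i\zeta$. Its constant is locally uniform on $\cU$. This gives $a(\zeta,\zeta)\ge c|\zeta|_e^2-C\e^{-1}\|\zeta\|^2_{L^2(\Omega^s_\e)}$. Integration in $x_3$ from the plane $x_3=h\e$ shows that
\[
\e^{-1}\|\zeta\|^2_{L^2(\Omega^s_\e)}\le C\|\zeta\|_f^2+C\e^2|\zeta|_e^2 ,
\]
and the claim follows. In the macroscopic case the same localization applies to \eqref{eq:elliptic} below.

By Lemma \ref{lem:korn} and perturbation, the map $\mathcal D(t)\zeta=B:\nabla\zeta$ has a uniformly bounded right inverse, from $L^2(\Omega^f)$ to the $H^1$-fields which vanish on $\Omega^s_\e$, respectively on $\Sigma$. We choose $\cB=\mathcal D^*(\mathcal D\mathcal D^*)^{-1}$. Then $\cB$ and $\partial_t\cB$ are bounded by $C$.

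\medskip\noindent\textbf{Step 2:} \textit{(Estimates for the time derivatives)}
Consider a solution of \eqref{eq:weak} with $\delta\in[0,1]$ which is smooth in time. Put $\eta_k=\partial_t^k\eta$, $q_k=\partial_t^kq$, $q_{-1}=0$ and
\begin{gather*}
E_k=\sup_t\big(|\eta_k|_e+\|\eta_k\|_f\big)+\Big(\int_0^T|\eta_{k+1}|^2+\|\eta_{k+1}\|_f^2+\|q_{k-1}\|^2dt\Big)^{1/2},\\
R_k=\|g\|_{k+2}+\sum_{l=1}^k\mu_{l-1}E_{k-l}.
\end{gather*}
We claim that $E_k\lesssim R_k$, uniformly in $\delta$. Let $z_k$ stand for any function of $t$ with $\|z_k\|_{L^2(0,T)}\lesssim R_k$. Differentiating \eqref{eq:weak} $k$ times gives
\begin{equation}\label{eq:diff}
\begin{gathered}
(\eta_{k+2},\zeta)+\sum_{j=0}^k\binom kj a^{(j)}(\eta_{k-j},\zeta)+\int_{\Omega^f}(\bS\nabla\eta_{k+1}-q_kB):\nabla\zeta=\langle h_k,\zeta\rangle,\\
B:\nabla\eta_{k+1}+\delta q_k=-d_k .
\end{gathered}
\end{equation}
Here $a^{(j)}$ is the form with coefficient $\partial_t^j\bA$. By the Leibniz rule,
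\begin{gather*}
|\langle h_k,\zeta\rangle|\le\big(C\|\eta_k\|_f+C\|q_{k-1}\|+z_k\big)\big(|\zeta|+\|\zeta\|_f\big),\\
\|d_k\|\le C\|\eta_k\|_f+z_k,\qquad \|\partial_td_k\|\le C\|\eta_k\|_f+C\|\eta_{k+1}\|_f+z_k .
\end{gather*}
The elastic forms vanish on the range of $\cB$. Testing the equation of order $k-1$ with $\cB q_{k-1}$ therefore yields
\[
\|q_{k-1}\|\le C|\eta_{k+1}|+C\|\eta_k\|_f+z_k .
\]
Now test \eqref{eq:diff} with $\zeta=\eta_{k+1}+\cB d_k$. The pressure term equals $\delta\|q_k\|^2\ge0$, and
\[
(\eta_{k+2},\zeta)=\tfrac12\tfrac{d}{dt}|\zeta|^2-\big(\partial_t(\cB d_k),\zeta\big).
\]
For large $C_0$ the energy $\cE=|\zeta|^2+a(\eta_k,\eta_k)+C_0\|\eta_k\|_f^2$ controls $|\zeta|^2+|\eta_k|_e^2+\|\eta_k\|_f^2$. From \eqref{eq:coercive} and Young's inequality we get
\[
\frac12\frac{d}{dt}\cE+c\|\eta_{k+1}\|_f^2\le C\cE+z_k^2-\sum_{j=1}^k\binom kja^{(j)}(\eta_{k-j},\eta_{k+1}).
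\]
In the sum we integrate by parts in time:
\[
\int_0^ta^{(j)}(\eta_{k-j},\eta_{k+1})=a^{(j)}(\eta_{k-j},\eta_k)(t)-\int_0^t\Big(a^{(j+1)}(\eta_{k-j},\eta_k)+a^{(j)}(\eta_{k-j+1},\eta_k)\Big).
\]
The only term which is quadratic in $\eta_k$ is $a^{(1)}(\eta_k,\eta_k)$, and it is bounded by $C\cE$. Every other term is $\lesssim R_k\,\cE^{1/2}$. After Young's inequality, the powers of $1/\e$ multiply only $R_k^2$. Gronwall's inequality thus applies with a rate independent of $\e$ and proves the claim. By induction and \eqref{eq:interp},
\begin{equation}\label{eq:time}
E_0+\dots+E_{s+1}\lesssim G_s .
\end{equation}
For $g=0$ the claim gives uniqueness.

\medskip\noindent\textbf{Step 3:} \textit{(Existence and smoothness for fixed $\e$)}
For $\delta>0$ we eliminate $q$ from \eqref{eq:weak}. The Galerkin method, with test functions $\eta_{k+1}$ and constants depending on $\delta$, gives a solution which is smooth in time. No compatibility conditions arise, because the data vanish for $t\le0$. By \eqref{eq:time} we can let $\delta\to0$. The limit solves \eqref{eq:weak} with $\delta=0$, and all $(\eta_k,q_k)$ lie in $H^1\times L^2$.

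Suppose that all $(\eta_k,q_k)$ lie piecewise in $H^m\times H^{m-1}$, where $m\ge1$. We regard inertia as a given source in $H^{m-1}$, and add a multiple of $\eta$ in the solid and of $\partial_t\eta$ in the fluid to both sides of the equations to make them coercive. In the microscopic case, the restriction $\eta^f$ to the fluid determines $\eta$ in the solid through a Dirichlet problem. The resulting traction determines $(\partial_t\eta^f,q)$ through a Stokes problem with traction data. By elliptic regularity \cite{ADN} we obtain
\[
\partial_t\eta^f=\mathcal K(t)\eta^f+\tilde g(t),
\]
where $\mathcal K$ is a smooth family of bounded operators on both $H^1(\Omega^f)$ and $H^{m+1}(\Omega^f)$, and $\tilde g$ is smooth with values in $H^{m+1}(\Omega^f)$. This linear differential equation is uniquely solvable in both spaces. Hence all $(\eta_k,q_k)$ lie in $H^{m+1}\times H^m$.

In the macroscopic case the traction lies in $H^{m-3/2}(\Sigma)$, so that the membrane equation gives $\eta_k\in H^{m+1/2}(\Sigma)$ for all $k$. The same argument then applies to the Stokes problem with Dirichlet data on $\Sigma$. In both cases $u$ is smooth.

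\medskip\noindent\textbf{Step 4:} \textit{(An estimate at the pore scale)}
The argument of Step 3 gives constants which are exponential in $1/\e$, so we need a different one. In this step and the next we use the variables $y=x/\e$ and $\tau=t/\e$, in which the boundaries of the phases are smooth uniformly in $\e$. The indices $s$ and $f$ on integrals and norms refer to the rescaled phases. For a function $v$ we put
\[
[v]_m^2=\int_0^{T/\e}e^{-2\gamma\e\tau}\|v(\tau)\|^2_{H^m}\,d\tau ,
\]
where $\gamma$ will be large but independent of $\e$. Let $(\xi,\pi)$ be smooth, with $\xi$ continuous across the interface, and let $U=\partial_\tau\xi$. Suppose that for all $\zeta\in H^1$
\begin{equation}\label{eq:model}
\int_s\bA\nabla\xi:\nabla\zeta+\int_f(\bS\nabla U-\pi B):\nabla\zeta=\int g_1\cdot\zeta+\int_{\partial f}g_2\cdot\zeta,\qquad B:\nabla U=g_3 .
\end{equation}
Let $\lambda_j$ be one plus the supremum in time of the spatial $C^j$-norms of $\bA,\bS,B$, and put
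\begin{gather*}
N_m=[\xi]_{m+1,s}+[U]_{m+1,f}+[\pi]_{m,f},\\
D_m=[g_1]_{m-1}+[g_2]_{m-1/2}+[g_3]_m+\sum_{j=1}^m\lambda_{j+1}N_{m-j}.
\end{gather*}
We claim that for $m\ge1$ and $\gamma\ge\gamma_0$,
\begin{equation}\label{eq:pore}
N_m\le C_mD_m,\qquad\text{with $\gamma_0$ and $C_m$ independent of $\e$ and $\gamma$.}
\end{equation}

Choose finitely many vector fields $\cT_i$ with uniformly bounded derivatives, which are tangent to the boundary of the fluid and span its tangent planes. For a piecewise smooth matrix field $G$ and such a field $\cT$, integration by parts produces no boundary terms:
\[
\int G:\nabla(\cT\zeta)=-\int\big(\cT G+(\Div\cT)G-G\nabla\cT^T\big):\nabla\zeta .
\]
Let $\xi_\alpha,U_\alpha,\pi_\alpha$ be obtained by applying at most $m$ of the fields. Repeated use of this identity in \eqref{eq:model} gives
\begin{equation}\label{eq:tang}
\hat a(\xi_\alpha,\zeta)+\int_f(\bS\nabla U_\alpha-\pi_\alpha B):\nabla\zeta=\langle g_\alpha,\zeta\rangle,\qquad
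\hat a(\xi,\zeta):=\int_s\bA\nabla\xi:\nabla\zeta+\xi\cdot\zeta .
\end{equation}
The weighted norm of $g_\alpha$ in the dual of $H^1$, as well as $[B:\nabla U_\alpha]_{0,f}$ and $[U_\alpha]_{0,f}$, is bounded by $CD_m$.

By the localization in Step 1, $\hat a$ is uniformly coercive on $H^1$ of the solid. Also $|(\partial_\tau\hat a)(\zeta,\zeta)|\le C\e\,\hat a(\zeta,\zeta)$. Let $\cH=\cH(\tau)$ extend boundary values into the solid such that the extension is $\hat a$-orthogonal to $H_0^1$. The functions $\xi_\alpha-\cH\xi_\alpha$ and $(\partial_\tau\cH)\xi_\alpha$ belong to $H^1_0$. Since $U_\alpha=\partial_\tau\xi_\alpha$ on the interface, it follows that
\[
\hat a(\xi_\alpha,\cH U_\alpha)=\frac12\frac{d}{d\tau}\Big(\hat a(\cH\xi_\alpha,\cH\xi_\alpha)\Big)-\frac12(\partial_\tau\hat a)(\cH\xi_\alpha,\cH\xi_\alpha).
\]
For $\gamma\ge\gamma_0$ the integral of this expression against $e^{-2\gamma\e\tau}$ is nonnegative. We test \eqref{eq:tang} with the function equal to $U_\alpha$ in the fluid and to $\cH U_\alpha$ in the solid. Its $H^1$-norm is bounded by that of $U_\alpha$ in the fluid. Dropping the elastic term and using \eqref{eq:coercive}, we obtain
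\[
[U_\alpha]_{1,f}^2\le CD_mN_m+CD_m^2 .
\]
Summation over $\alpha$ bounds the trace of $U$ in $H^{m+1/2}$.

We now apply two elliptic estimates \cite{ADN}. The Dirichlet problem for the Stokes system bounds $[U]_{m+1,f}+[\pi]_{m,f}$, and hence the traction in $H^{m-1/2}$. The Neumann problem for the coercive form $\hat a$ then bounds $[\xi]_{m+1,s}$. We use these estimates in the form obtained by differentiating the equations and applying the local $H^2$-estimate on sets of unit size. Their constants are then independent of $\e$, and higher derivatives of the coefficients enter only through the sum in $D_m$. Thus $N_m\le C(D_mN_m)^{1/2}+CD_m$, which proves \eqref{eq:pore}.

\medskip\noindent\textbf{Step 5:} \textit{(Spatial derivatives in the microscopic case)}
The functions $(\xi,U,\pi)=(\eta_k/\e,\eta_{k+1},\e q_k)$ solve a system of the form \eqref{eq:model}. Denote the corresponding $N_m$ by $N_{m,k}$, and put $M_s=\sum_{k+m\le s}N_{m,k}$. Let $k+m=s$ with $m\ge1$. Besides $g$, the right-hand sides contain three kinds of terms.

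First, there are the fluid terms $\e\bL\nabla\xi$ and $\e\,\partial_tB:\nabla\xi$. Since $[\xi]_{m+1,f}\le(\gamma\e)^{-1}[U]_{m+1,f}$, their leading part contributes at most $C\gamma^{-1}N_{m,k}$, which is absorbed for large $\gamma=\gamma(s)$. Second, there are the terms of lower order and those in which derivatives fall on a coefficient. They are $\lesssim\sum_{j=1}^s\mu_jM_{s-j}$. Third, there is inertia. Therefore
\[
N_{m,k}\lesssim[\eta_{k+2}]_{m-1}+G_s+\sum_{j=1}^s\mu_jM_{s-j}.
\]
The first term on the right is $\lesssim N_{m-2,k+2}$ if $m\ge2$, and $\lesssim E_s$ if $m=1$. Also $N_{0,s}\lesssim E_s+E_{s+1}$. Induction on $m$ and \eqref{eq:time} give
\begin{equation}\label{eq:Ms}
M_s\lesssim G_s+\sum_{j=1}^s\mu_jM_{s-j}.
\end{equation}
By induction on $s$ and \eqref{eq:interp} we get $M_s\lesssim G_s$. The weight is bounded below by $e^{-2\gamma T}$, so that \eqref{eq:tame} follows.

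\medskip\noindent\textbf{Step 6:} \textit{(Spatial derivatives in the macroscopic case)}
With the weight $e^{-2\gamma t}$ we now put
\[
N_{m,k}=[\eta_k]_{m+3/2,\Sigma}+[\eta_{k+1}]_{m+1,f}+[q_k]_{m,f}.
\]
Let $k+m=s$ with $m\ge1$. The Stokes estimate with Dirichlet data $\eta_{k+1}$ on $\Sigma$ and traction data at $x_3=\pm1$ bounds the last two terms. The elliptic membrane equation then bounds the first. The norms $[\eta_{k+1}]_{m+1/2,\Sigma}$, $[\eta_{k+2}]_{m-1,f}$ and $[\eta_{k+2}]_{m-1/2,\Sigma}$ which occur are all bounded by $CN_{m-1,k+1}$. Treating the other terms as in Step 5, we find
\[
N_{m,k}\lesssim N_{m-1,k+1}+G_s+\sum_{j=1}^s\mu_jM_{s-j}.
\]
For $m=0$, equation \eqref{eq:diff} bounds the traction in $H^{-1/2}(\Sigma)$, and the same estimate holds with $E_s+E_{s+1}$ in place of $N_{m-1,k+1}$. This gives \eqref{eq:Ms} again. All arguments apply on shorter time intervals.
\end{proof}

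\begin{corollary}\label{cor:exist}
For every even $S\ge24d$ there is $K_S\lesssim1$ with the following property. If $\theta\ge K_S^{10}$ and $\|\cF(0)\|_S\le\theta^{-10d}$, then $\cF(w)=0$ has a smooth solution with $\|w\|_{S/2}\le2/\theta$. There is no other smooth solution.
\end{corollary}

\begin{proof}
We apply Lemma \ref{lem:NM}. The components of $\cF(w)$ are smooth functions of the derivatives of $w$ of order at most three, or traces of such functions. The Moser estimates give (N1) and (N2), and Proposition \ref{prop:tame} gives (N3). For (N4) we extend each component beyond its phase and beyond $t=T$. We then convolve with a rescaled Schwartz kernel which has integral one, vanishing higher moments, and support in $\{t\ge0\}$. This preserves vanishing for $t\le0$. All constants are $\lesssim1$.

Let $w+u$ be another smooth solution, with $u=0$ for $t\le t_0<T$. We take norms on $(-1,t)$ with $t$ slightly larger than $t_0$. Then \eqref{eq:tame}, (N2) and interpolation give
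\[
\|u\|_0\lesssim\|\cF'(w)u\|_d\lesssim\|u\|_{2d}^2\lesssim\|u\|_0\|u\|_{4d}.
\]
Since $\|u\|_{4d}\to0$ as $t\downarrow t_0$, the function $u$ vanishes beyond $t_0$. Hence $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Take $(\id,0)$ as macroscopic reference state. Its only residual is $-f$. For small $f$, Corollary \ref{cor:exist} gives a solution on $[0,T]$ close to $(\id,0)$, which is therefore taut. For general $f$, choose $\vartheta\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$. By \ref{A3}, the force $\vartheta(t/T_0)f$ tends to zero with all derivatives as $T_0\to0$. This gives a taut solution for $f$ on some interval $[0,T_0]$. Uniqueness follows from Corollary \ref{cor:exist} with a given taut solution as reference state.
\end{proof}

\section{The cell problems}\label{sec:cell}

This section does not use Section \ref{sec:apriori}.

\subsubsection*{The elastic cell problem}

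\begin{proposition}\label{prop:branch}
Under (A1) and \ref{A2} there is a stable branch on $\{A:|A^TA-I|<\delta\}$ for some $\delta>0$. On every stable branch the linearized cell problem is coercive on $H^1(Z^s)^3/\R^3$. Locally uniformly in $A\in\cU$ we have
\begin{equation}\label{eq:elliptic}
\int_{\R^2}D^2W_*(A)\nabla\xi:\nabla\xi\ge c\int_{\R^2}|\nabla\xi|^2\qquad\text{for all }\xi\in C_0^\infty(\R^2)^3 .
\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{eq:stable} to a periodic function cut off outside a large disc, and divide by the area of the disc. In the limit we get coercivity on $H^1(Z^s)^3/\R^3$. The implicit function theorem in $H^3(Z^s)$ and elliptic regularity give a smooth family of normalized cell equilibria for $A$ near $A_0$. They are stable by continuity. We extend the small periodic function $\Psi_A-(A|n_A)y$ to $Z$ by a linear extension operator with compact support, and obtain diffeomorphisms. For general $A$ write $A=RA_0\sqrt{A^TA}$ with $R\in SO(3)$, and put $\Psi_A=R\Psi_{A_0\sqrt{A^TA}}$.

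Let $\bA=D^2W(y,\nabla\Psi_A)$. For $G\in\R^{3\times2}$ write $D_A\Psi_A[G]=G\y+\chi_G$. Differentiating $W_*$ and using \eqref{eq:cell}, we obtain
\begin{equation}\label{eq:DW}
\begin{aligned}
DW_*(A):G&=\int_{Z^s}DW(y,\nabla\Psi_A):(G|0),\\
D^2W_*(A)G:G&=\int_{Z^s}\bA\big((G|0)+\nabla\chi_G\big):\big((G|0)+\nabla\chi_G\big).
\end{aligned}
\end{equation}
Insert $\zeta=\lambda^{-1}\xi(\lambda\y)+\chi_{\nabla\xi(\lambda\y)}(y)$ into \eqref{eq:stable}, multiply by $\lambda^2$, and let $\lambda\to0$. This bounds the left-hand side of \eqref{eq:elliptic} from below by $c\int_{\R^2}\int_{Z^s}|(\nabla\xi|0)+\nabla\chi_{\nabla\xi}|^2$. The inner integral is a positive definite quadratic form in $\nabla\xi$. Indeed, if $G\y+\chi_G$ is constant on the connected set $O^s$, then $G=0$.
\end{proof}

The next result shows that \ref{A2} requires no special geometry. The tension is needed only on average over the cell, and parts of the solid may be compressed.

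\begin{proposition}\label{prop:tension}
Let $O^s$ be as in Section \ref{sec:micro}. Let $W^\natural$ be smooth and frame indifferent, with $DW^\natural(y,I)=0$ and $D^2W^\natural(y,I)G:G\ge c|\sym G|^2$. There is a symmetric $E\in\R^{2\times2}$ such that for all small $s>0$ the layer has a stable cell equilibrium $\Psi^s$ with mean gradient $A_0(I+sE)$.
\end{proposition}

Taking $\Psi^s(O^s)$ as reference configuration, with the transformed energy and a normalized length scale, we obtain a layer which satisfies \ref{A2}.

\begin{proof}
Periodic infinitesimal rigid motions of $O^s$ are constant. By Korn's inequality, the linear cell problem has a solution $u_E$ such that $u_E-A_0E\y$ is periodic. Let $\sigma_E=D^2W^\natural(y,I)\nabla u_E$. Testing with $y_3e_i$ shows that the third row and column of the symmetric matrix $\int_{Z^s}\sigma_E$ vanish. Its upper block is a positive definite linear function of $E$, because $u_E$ is rigid only for $E=0$. We choose $E$ such that $\int_{Z^s}\sigma_E=\operatorname{diag}(1,1,0)$. The implicit function theorem gives an equilibrium with $F=\nabla\Psi^s=I+s\nabla u_E+O(s^2)$ uniformly.

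Write $W^\natural(y,F)=\hat W(y,F^TF)$. Then
\[
D^2W^\natural(y,F)G:G=4D^2\hat W\,\sym(F^TG):\sym(F^TG)+2D\hat W:G^TG,
\]
with $2D\hat W=s\sigma_E+O(s^2)$. Consequently
\begin{equation}\label{eq:secondvar}
D^2W^\natural(y,F)G:G\ge c|\sym G|^2+s\,\sigma_E:G^TG-Cs^2|G|^2 .
\end{equation}
Since $O^s$ is connected and smooth, one period of it lies in a bounded Lipschitz domain $V\subset O^s$. For $k\in\Lambda$, Korn's inequality gives a skew matrix $Q_k$ with $\|\nabla\zeta-Q_k\|_{L^2(V+k)}\le C\|D(\zeta)\|_{L^2(V+k)}$. Skew matrices satisfy $|Qe_1|^2+|Qe_2|^2\ge\frac12|Q|^2$. Replacing $\nabla\zeta$ by $Q_k$ in each cell, we get, with norms in $L^2(O^s)$,
\begin{align*}
\int_{O^s}\sigma_E:\nabla\zeta^T\nabla\zeta&\ge\sum_k\big(|Q_ke_1|^2+|Q_ke_2|^2\big)-C\|D(\zeta)\|\|\nabla\zeta\|\\
&\ge c\|\nabla\zeta\|^2-C\|D(\zeta)\|^2 .
\end{align*}
By \eqref{eq:secondvar}, the second variation is at least $(c-Cs)\|D(\zeta)\|^2+(cs-Cs^2)\|\nabla\zeta\|^2$. This proves \eqref{eq:stable} for small $s>0$.
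\end{proof}

\subsubsection*{The fluid cell problem}

Let $H^m_l$ be the space of functions $u$ on $Z^f$ with $(1+y_3^2)^{l/2}u\in H^m$. Put $\cS=\bigcap_{m,l}H^m_l$ and $\cS_c=\cS+\operatorname{span}\{\chi^+,\chi^-\}$. A function with gradient in $\cS$ belongs to $\cS_c$. Every $g\in\cS$ is the divergence of a field in $\cS$: extend $g$ to $Z$ with integral zero and use Fourier series in $\y$.

\begin{lemma}\label{lem:strip}
Let $Y$ be an orientation preserving bi-Lipschitz map of $\R^3$, smooth on $\overline{O^f}$, such that $Y-A\y$ is periodic and $\nabla Y\in\cS_c$. For $m,l\in\N_0$, $G,r\in H^m_l$ and $b\in H^{m+1/2}(\Gamma)$, the problem
\[
\Div\big(\bS(\nabla Y)\nabla V-\pi\cof\nabla Y-G\big)=0,\quad \cof\nabla Y:\nabla V=r\ \text{ in }Z^f,\qquad V=b\ \text{ on }\Gamma,
\]
has a unique solution with $\nabla V,\pi\in L^2(Z^f)$. The map $(G,r,b)\mapsto(\nabla V,\pi)$ is bounded into $H^m_l$. It depends smoothly on parameters if $\nabla Y$ does.
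\end{lemma}

\begin{proof}
In the variable $Y(y)$ this is the Stokes system in the flat cylinder $\R^3/A\Lambda$ outside a compact obstacle. We may take $b=0$. Extension by zero and Fourier transformation give $\|\nabla V\|_{L^2}^2\le2\|D(V)\|_{L^2}^2$.

The divergence maps the fields with $\nabla V\in L^2$ and zero boundary values onto $L^2$. To see this, solve the divergence equation on the whole cylinder and cut off near the obstacle. The error has bounded support. Its mean on each component of the fluid is removed by a field which equals a multiple of $n_A$ far out on one end, and the rest by the Bogovskii operator. Existence and uniqueness follow from the Lax--Milgram lemma, and local regularity is classical.

It remains to estimate the solution on the two ends. There the averages of $\nabla V$ and $\pi$ over cross sections are linear combinations of the averages of the transformed $G$ and $r$. The constants of integration vanish because all these functions are square integrable. We cut off the part with zero averages and regard it as a solution on the whole cylinder, with additional data of bounded support. Its Fourier multipliers have order zero and are smooth in the axial frequency, since the tangential frequencies stay away from zero. They are therefore bounded on $H^m_l$.

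Finally, a change of the coefficients produces data $G,r$ in the same spaces. The Neumann series gives smooth dependence on parameters.
\end{proof}

\section{Derivation of the macroscopic model}\label{sec:derivation}

Fix a taut solution on $[0,T]$. We look for outer series $\sum_k\e^k(\phi_k^\pm,p_k^\pm)(t,x)$ in $\Omega^\pm$, and for inner series $\sum_k\e^k(\Phi_k,\Pi_k)(t,\x,y)$ with $y=x/\e$. The functions $\Phi_k$ are continuous across $\Gamma$, and we write
\[
\Phi_k=X_k(t,\x)+\tilde\Phi_k,\qquad\int_{Z^s}\rho\,\tilde\Phi_k\,dy=0,\qquad X_0=X,\quad\tilde\Phi_0=0 .
\]
The inner deformation gradient has the coefficients $F_k=(\nabla_{\x}\Phi_k|0)+\nabla_y\Phi_{k+1}$. Let $P^s_k$, $P^f_k$, $J_k$ and $f_k$ be the coefficients of $\e^k$ in the inner expansions of $DW$, $P$, the determinant and the force. Terms with negative index are zero, and $\Div_{\x}$ acts on the first two columns of a matrix. The inner series solves \eqref{eq:micro} formally if, for all $k\ge0$,
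\begin{align}
\Div_yP^s_k&=\rho\,\partial_t^2\Phi_{k-2+\beta}-\Div_{\x}P^s_{k-1}\ \text{ in }Z^s,& P^s_k\nu&=P^f_{k-1}\nu\ \text{ on }\Gamma,\label{eq:Is}\\
\Div_yP^f_k&=\partial_t^2\Phi_{k-1}-f_{k-1}-\Div_{\x}P^f_{k-1}\ \text{ in }Z^f,& J_k&=\delta_{k0}\ \text{ in }Z^f.\label{eq:If}
\end{align}
Problem \eqref{eq:Is} with index $k+1$ has the compatibility condition
\begin{equation}\label{eq:comp}
\int_{Z^s}\big(\rho\,\partial_t^2\Phi_{k-1+\beta}-\Div_{\x}P^s_k\big)\,dy=\int_\Gamma P^f_k\nu .
\end{equation}
The outer series must solve the fluid equations and the condition at $x_3=\pm1$. The two are matched by requiring, up to rapidly decaying terms as $y_3\to\pm\infty$,
\begin{equation}\label{eq:match}
(\Phi_k,\Pi_k)=\sum_{j=0}^k\frac{y_3^j}{j!}\,\partial_3^j\big(\phi^\pm_{k-j},p^\pm_{k-j}\big)(t,\x,0).
\end{equation}

\begin{lemma}\label{lem:leading}
Let $A=\nabla X(t,\x)$. There are uniformly bi-Lipschitz maps $Y(t,\x,\cdot)$ of $\R^3$ and pressures $\Pi_0$, smooth in all variables and equal to $(\id,0)$ for $t\le0$, with the following properties. We have $Y=\Psi_A$ in the solid, and
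\[
Y-A\y-\sum_\pm\chi^\pm y_3F^\pm e_3\in\cS_c,\qquad \Pi_0-\sum_\pm\chi^\pm p_\Sigma^\pm\in\cS .
\]
With $\tilde\Phi_1=Y-A\y$, equations \eqref{eq:Is}--\eqref{eq:comp} hold for $k=0$.
\end{lemma}

\begin{proof}
The vectors $d^\pm=(A|n_A)^{-1}F^\pm e_3$ have a positive third component. Hence
\[
\Psi(y)=\Psi_A\Big(y+\sum_\pm(d^\pm-e_3)\int_0^{y_3}\chi^\pm\Big)
\]
is a diffeomorphism. It equals $\Psi_A$ in the solid and has gradient $F^\pm$ for large $\pm y_3$. In the coordinates $\Psi$ we look for a steady Stokes flow with velocity $\partial_t\Psi+V$ and pressure $\sum_\pm\chi^\pm p_\Sigma^\pm+\pi$, where $V=0$ on $\Gamma$. Since $\det F^\pm=1$, the data of the problem for $(V,\pi)$ have bounded support. Lemma \ref{lem:strip} gives $V\in\cS_c$ and $\pi\in\cS$.

Let $\Theta$ be the flow of the time dependent field $(\nabla\Psi)^{-1}V$ on $\overline{O^f}$, starting from the identity. This field vanishes on $\Gamma$ and belongs to $\cS_c$. The flow therefore exists on $[0,T]$, fixes $\Gamma$ and moves points by a bounded distance. Differentiating the flow equation shows that $\Theta-\id\in\cS_c$. We extend $\Theta$ by the identity to the solid, put $Y=\Psi\circ\Theta$, and let $\Pi_0$ be the pressure composed with $\Theta$. Then $Y$ is the particle map of the Stokes flow, so that \eqref{eq:If} holds for $k=0$. Equation \eqref{eq:Is} is \eqref{eq:cell}.

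The stress $P_0^f$ is divergence free and tends to the traces of $P(\phi_0,p_0)$ at the two ends. Thus $\int_\Gamma P_0^f\nu=\jump{P(\phi_0,p_0)}e_3$. By \eqref{eq:DW}, condition \eqref{eq:comp} for $k=0$ is exactly the membrane equation in \eqref{eq:macro}.
\end{proof}

\begin{proposition}\label{prop:series}
These terms can be completed to smooth outer and inner series which satisfy all equations and \eqref{eq:match}, and which reduce to the state of rest for $t\le0$.
\end{proposition}

\begin{proof}
In step $k$ we construct $\phi_k^\pm$, $p_k^\pm$, $X_k$, $\tilde\Phi_{k+1}$ and $\Pi_k$. They will satisfy the outer equations of order $k$ and \eqref{eq:Is}--\eqref{eq:match} with index $k$. In addition, up to rapidly decaying terms,
\begin{equation}\label{eq:offset}
\tilde\Phi_{k+1}=c^\pm_{k+1}(t,\x)+\sum_{j=1}^{k+1}\frac{y_3^j}{j!}\,\partial_3^j\phi^\pm_{k+1-j}(t,\x,0)\qquad\text{as }y_3\to\pm\infty,
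\end{equation}
with some vectors $c_{k+1}^\pm$. Step $0$ is Lemma \ref{lem:leading}. Let $k\ge1$, and call a quantity \emph{known} if it is determined by the earlier steps. The $k$-th coefficient of a smooth function of a series is the derivative at the leading term, applied to the $k$-th coefficient, plus terms of lower index. All equations of step $k$ are therefore linear.

\emph{The solid.} We have $P_k^s=D^2W(y,\nabla\Psi_A)\big((\nabla X_k|0)+\nabla_y\tilde\Phi_{k+1}\big)+\text{known}$. By Proposition \ref{prop:branch} and \eqref{eq:comp} with index $k-1$, problem \eqref{eq:Is} has a unique normalized solution for every $X_k$. It has the form $\tilde\Phi_{k+1}=\chi_{\nabla X_k}+\text{known}$. By \eqref{eq:DW}, the first two columns of $\int_{Z^s}P^s_k$ equal $D^2W_*(A)\nabla X_k+\text{known}$.

\emph{The outer problem.} Let $T_k^\pm$ be the coefficient of $\e^k$ in the outer traction $Pe_3$ on $\Sigma$. Suppose for the moment that \eqref{eq:If}, \eqref{eq:match} and \eqref{eq:offset} hold. Integrate the first equation of \eqref{eq:If} over $Z^f\cap\{|y_3|<R\}$. Each term is a polynomial in $R$ up to a decaying remainder. Comparing the constant terms, we get
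\[
\int_\Gamma P^f_k\nu=T_k^+-T_k^-+\text{known}.
\]
Condition \eqref{eq:comp} and the matching of $\Phi_k$ thus take the form
\[
\rho_*\partial_t^2X_k-\Div_{\x}\big(D^2W_*(A)\nabla X_k\big)=T_k^+-T_k^-+\text{known},\qquad \phi_k^\pm|_\Sigma=X_k+c_k^\pm .
\]
We impose these equations and eliminate $X_k=\phi_k^+|_\Sigma-c_k^+$. Together with the outer equations of order $k$ they form the linearization of \eqref{eq:macro} at $(\phi_0,p_0)$. The data are smooth and vanish for $t\le0$, and the prescribed jump is $c_k^+-c_k^-$. Proposition \ref{prop:tame} gives $\phi_k^\pm$, $p_k^\pm$ and $X_k$. This also fixes $\tilde\Phi_{k+1}$ in the solid.

\emph{The pores.} Let $\Phi'$ and $\pi$ be the differences between $\tilde\Phi_{k+1}$, $\Pi_k$ and the sums in \eqref{eq:offset}, \eqref{eq:match}, multiplied by $\chi^\pm$. The outer series solves the fluid equations up to order $k$. Hence its Taylor expansion at $x_3=\e y_3$ satisfies \eqref{eq:If} with index $k$. Products of polynomials with rapidly decaying functions decay rapidly, so that \eqref{eq:If} becomes
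\[
\Div_y\big(\bS\nabla\partial_t\Phi'+\bL\nabla\Phi'-\pi B\big)=g,\qquad B:\nabla\Phi'=r,\qquad\text{with given } g,r\in\cS .
\]
Here $\bS,\bL,B$ are evaluated at $(Y,\Pi_0)$, and $\Phi'$ is prescribed on $\Gamma$. We differentiate the constraint and the boundary condition in time and apply Lemma \ref{lem:strip} to $V=\partial_t\Phi'$. This gives a linear differential equation for $\Phi'$ with bounded coefficients in each Banach space $\{\Phi':\nabla\Phi'\in H^m_l\}$, normed with the help of the trace on $\Gamma$. Its solution with zero initial value is smooth in $(t,\x)$, and satisfies $\Phi'\in\cS_c$, $\pi\in\cS$. The limits of $\Phi'$ define $c_{k+1}^\pm$. The relations supposed above now hold, and therefore so does \eqref{eq:comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
Let $(\Phi_k^\flat,\Pi_k^\flat)$ be obtained from $(\Phi_k,\Pi_k)$ by subtracting the polynomials in \eqref{eq:match}, multiplied by $\chi^\pm$. These functions decay rapidly in $y_3$. By Borel's lemma there are smooth functions $(\phi^\pm,p^\pm)$ and $(\Phi^\flat,\Pi^\flat)$ of $\e$, the latter rapidly decaying in $y_3$, with Taylor coefficients $(\phi^\pm_k,p^\pm_k)$ and $(\Phi^\flat_k,\Pi^\flat_k)$. They are obtained by multiplying the terms with $k\ge2$ by cut-off functions of $\e$, which preserves continuity across $\Gamma$ and the state of rest. We define
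\begin{equation}\label{eq:app}
(\phi_{\app},p_{\app})=\sum_\pm\chi^\pm(x_3/\e)\,(\phi^\pm,p^\pm)(t,x)+(\Phi^\flat,\Pi^\flat)(t,\x,x/\e).
\end{equation}
For $|x_3|\ge\sqrt\e$ this pair differs from $(\phi^\pm,p^\pm)$ by $O(\e^\infty)$. For $|x_3|\le\sqrt\e$, Taylor's formula and \eqref{eq:match} show that it differs from the inner series truncated at order $K$ by $O(\e^{K/2})$. Since $F_k$ and $\Pi_k$ grow at most like $|y_3|^k$, the residual of the truncated series is $O(\e^{K/2-3})$ in this region. Each derivative costs at most a factor $1/\e$, and $K$ is arbitrary. Hence all residuals of \eqref{eq:app} in \eqref{eq:micro} are $O(\e^\infty)$, with all derivatives.

On the support of $(\chi^\pm)'(x_3/\e)$, the quotient $(\phi^\pm-X)/\e$ equals the polynomial part of $\Phi_1$ up to $O(\e)$. The terms with $(\chi^\pm)'$ in the gradient therefore cancel to leading order, and
\begin{equation}\label{eq:appgrad}
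\begin{gathered}
\phi_{\app}=\phi_0+O(\e),\qquad
\nabla\phi_{\app}=\nabla_yY+\sum_\pm\chi^\pm(\nabla\phi_0-F^\pm)+O(\e),\\
p_{\app}=\Pi_0+\sum_\pm\chi^\pm(p_0-p^\pm_\Sigma)+O(\e).
\end{gathered}
\end{equation}
These relations persist under $\partial_t$ and $\e\nabla$. They give \ref{R2} and the derivative bounds in \ref{R1}.

We check the lower Lipschitz bound. If $|x-x'|\ge R\e$ with a large fixed $R$, it follows from that of $\phi_0$ and the first relation in \eqref{eq:appgrad}. Now consider a ball of radius $R\e$. If its center $x$ satisfies $|x_3|\le\sqrt\e$, then $\nabla\phi_{\app}$ differs on the ball by $o(1)$ from $\nabla_yY(t,\x,\cdot/\e)$. Otherwise it differs by $o(1)$ from the matrix $\nabla\phi_0(t,x)$. Both are gradients of uniformly bi-Lipschitz maps, and integration along segments gives the bound.

Thus \eqref{eq:app} is a reference state with $\|\cF(0)\|_S=O(\e^\infty)$ for every $S$. For any even $S\ge24d$ and any large $M$, Corollary \ref{cor:exist} applies with $\theta=\e^{-M}$ once $\e$ is small. It gives a unique smooth solution $(\phi_\e,p_\e)=(\phi_{\app},p_{\app})+w$ with $\|w\|_{S/2}\le2\e^M$. By uniqueness, $w$ does not depend on $S$ and $M$. Hence $w=O(\e^\infty)$ with all derivatives. The bi-Lipschitz property and the estimates in (iii) follow from those of \eqref{eq:app}.
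\end{proof}

\section{The flux through the membrane}\label{sec:flux}

\begin{proof}[Proof of Theorem \ref{thm:flux}]
The relations \eqref{eq:second} are the first terms of \eqref{eq:app}. Let $L^\pm=\partial_tF^\pm(F^\pm)^{-1}$ be the macroscopic velocity gradients on the two sides of the membrane. By construction, $\phi_0^\pm+\e\phi_1^\pm=X^\e+\e c_1^\pm$ on $\Sigma$. The velocity at this point is $\partial_tX^\e+\e\,\partial_tc_1^\pm$. Taylor's formula gives
\begin{equation}\label{eq:slip}
v^{\e,\pm}(t,X^\e)-\partial_tX^\e=\e u^\pm+O(\e^2),\qquad u^\pm=\partial_tc_1^\pm-L^\pm c_1^\pm .
\end{equation}
Let $\omega=\partial_tY\circ Y^{-1}$ be the Eulerian velocity in the deformed cell, with spatial variable $\xi$. Since $Y$ behaves like $F^\pm y+c_1^\pm$ at the ends, $\omega$ behaves like $L^\pm\xi+u^\pm$. With $\dot A=\partial_tA$ and $T^\pm=\sigma^\pm n_A$ it solves
\begin{equation}\label{eq:eulercell}
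\begin{aligned}
&\Delta\omega=\nabla\pi,\quad\Div\omega=0&&\text{in }\Psi_A(O^f),\\
&\omega\circ\Psi_A=D_A\Psi_A[\dot A]&&\text{on }\partial O^s,\\
&\omega(\xi+A\lambda)=\omega(\xi)+\dot A\lambda,\quad\pi(\xi+A\lambda)=\pi(\xi)&&\text{for }\lambda\in\Lambda,\\
&\big(2D(\omega)-\pi I\big)n_A\to T^\pm&&\text{as }\xi\cdot n_A\to\pm\infty .
\end{aligned}
\end{equation}
For arbitrary $\dot A$ and $T^\pm$, the conditions
\[
L^\pm A=\dot A,\qquad\operatorname{tr}L^\pm=0,\qquad(2\sym L^\pm-\pi^\pm I)n_A=T^\pm
\]
determine the far field $(L^\pm,\pi^\pm)$ uniquely and linearly. We glue the fields $L^\pm\xi$ to an extension of the boundary values by cut-off functions and subtract the result, and likewise for $\pi^\pm$. Lemma \ref{lem:strip} then shows that \eqref{eq:eulercell} has exactly one solution with this far field. Hence $u^\pm$ is a linear function of $(\dot A,T^+,T^-)$, with coefficients that are smooth in $A$.

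We split the data into four parts. The part $\dot A$ gives the term $b^\pm(A):\dot A$ in $N_A\cdot u^\pm$. For the other parts the solid is at rest, so that incompressibility gives $N_A\cdot u^+=N_A\cdot u^-$. The tangential components of $T^\pm$ define $\ell^\pm(A)$. Equal normal components are balanced by a constant pressure and give no flow. There remains $\jump{\sigma}n_A\cdot n_A$ times the solution $(\omega_A,\pi_A)$ for $\dot A=0$ and $T^\pm=\pm\frac12n_A$. Testing its equation with $\omega_A$, we find that its flux is
\[
\kappa(A)=2\int_{\Psi_A(Z^f)}|D(\omega_A)|^2\,d\xi .
\]
This vanishes if and only if $\omega_A=0$. That in turn means that a locally constant pressure has different limits at the two ends, which is possible if and only if $Z^f$ is not connected. Together with \eqref{eq:slip} this proves \eqref{eq:darcy}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A stretched porous hyperelastic layer in a Navier--Stokes fluid behaves, as $\e\to0$, like a nonlinear membrane carried by the flow. The no-slip condition and the stress balance on the moving surface follow from the three-dimensional equations, and the energy of the surface is computed from the cell problem \eqref{eq:cell}. The approximation is uniform in space and time, and it includes the strains in the solid and the pressure in the pores. Fluid crosses the membrane with a velocity of order $\e$. By \eqref{eq:darcy} it is driven by the jump of the normal stress, by the shear stresses on both sides, and by the deformation of the pores.

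Our argument ends when the microstructure loses stability or the macroscopic solution ceases to be smooth and injective. It does not describe slack or wrinkled layers, for which bending has to be taken into account. Clamped or free lateral edges, and initial data which excite fast elastic waves, also remain open.

\appendix

\section{Auxiliary results}

We use two results on a bounded John domain $G$, see \cite{ADM,DRS}. For $v\in H^1(G)^3$ there is a skew matrix $Q$ with $\|\nabla v-Q\|_{L^2}\le C\|D(v)\|_{L^2}$. Every $q\in L^2(G)$ with mean zero is the divergence of some $v\in H_0^1(G)^3$ with $\|\nabla v\|_{L^2}\le C\|q\|_{L^2}$. Both constants depend only on the John constant of $G$. They are therefore uniform over the $L$-bi-Lipschitz images of scaled copies of a fixed Lipschitz domain.

\begin{lemma}\label{lem:korn}
Let $\phi$ be an orientation preserving $L$-bi-Lipschitz deformation, and let $\Omega^f$ be $\Omega^f_\e$ or $\Omega^+\cup\Omega^-$. With constants depending on $L$ but not on $\e$,
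\[
\int_{\Omega^f}\bS(\nabla\phi)\nabla\zeta:\nabla\zeta\ge c\|\zeta\|_{H^1(\Omega^f)}^2-C\|\zeta\|_{L^2(\Omega^f)}^2\qquad\text{for all }\zeta\in H^1(\Omega^f)^3 .
\]
For every $r\in L^2(\Omega^f)$ there is $\zeta\in H^1(\Omega)^3$, vanishing on $\Omega^s_\e$, respectively on $\Sigma$, with $\cof\nabla\phi:\nabla\zeta=r$ in $\Omega^f$ and $\|\zeta\|_{H^1}\le C\|r\|_{L^2}$.
\end{lemma}

\begin{proof}
Since $Z^f$ has no bounded component, there are finitely many bounded Lipschitz domains in $O^f$, each of which meets $\{|y_3|>h\}$, whose lattice translates cover $O^f\cap\{|y_3|\le h\}$. Hence $\Omega^f_\e$ is covered, up to a null set, by two boxes $\{h\e<\pm x_3<1\}$ over a period cell and by patches of size $\e$ with bounded overlap. A fixed fraction of each patch lies in the boxes. In the macroscopic case only the boxes $\Omega^\pm$ occur.

We apply Korn's inequality to $v=\zeta\circ\phi^{-1}$ on the image of each of these sets. On a box, the skew matrix is bounded by $C(\|v\|_{L^2}+\|D(v)\|_{L^2})$. On a patch, its $L^2$-norm is bounded by that of $D(v)$ on the patch and that of $\nabla v$ on the part inside the boxes. Summation gives the first claim.

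For $q\in L^2(\Omega^f)$ let $\alpha$ be the supremum of $\int q\cof\nabla\phi:\nabla\zeta$ over the admissible $\zeta$ with $\|\zeta\|_{H^1}\le1$. The second claim is equivalent to $\|q\|_{L^2}\le C\alpha$. By the result on the divergence and bounded overlap, there are constants $q_V$ for the boxes and patches $V$ such that $\sum_V\|q-q_V\|^2_{L^2(V)}\le C\alpha^2$. Now take $\zeta=\theta(x_3)e_3$, with $\theta$ supported in $\{\pm x_3>1/2\}$ and $\theta(\pm1)=\pm1$. Periodicity gives $\int_\Sigma(\cof\nabla\phi)_{33}\,d\x=1$, and hence $\int\cof\nabla\phi:\nabla\zeta=1$. This bounds the constants of the boxes by $C\alpha$. The constants of the patches are bounded through the overlap, as before.
\end{proof}

\section{The Nash--Moser iteration}

The following lemma is Moser's scheme \cite{Moser}. We include the proof because we need the polynomial dependence on the constants; compare \cite{TZ}. Let $\cF$ act between two scales of Banach spaces with increasing norms $\|\cdot\|_s$, $s\in\N_0$. An element is called smooth if all its norms are finite. Let $d\ge4$ and $2\le K_0\le K_1\le\dots$. Assume that $\cF(0)$ is smooth. For smooth $u,g$ and smooth $w,w'$ in the ball $\{\|\cdot\|_{2d}\le1/K_0\}$, assume:
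\begin{enumerate}[label=(N\arabic*)]
\item $\|\cF(w)-\cF(0)\|_s\le K_s\|w\|_{s+d}$.
\item $\|\cF'(w)u\|_d\le K_0\|u\|_{2d}$ and $\|\cF(w')-\cF(w)-\cF'(w)(w'-w)\|_d\le K_0\|w'-w\|_{2d}^2$.
\item $\cF'(w)$ has a right inverse with $\|\cF'(w)^{-1}g\|_s\le K_s\big(\|g\|_{s+d}+(1+\|w\|_{s+d})\|g\|_d\big)$.
\item $\|u\|_s\le K_{2s}\|u\|_0^{1/2}\|u\|_{2s}^{1/2}$. For $\theta\ge1$ there are operators $\mathcal M_\theta$ such that, for $r\le s$,
\[
\|\mathcal M_\theta u\|_s\le K_s\theta^{s-r}\|u\|_r,\qquad\|u-\mathcal M_\theta u\|_r\le K_s\theta^{r-s}\|u\|_s .
\]
\end{enumerate}

\begin{lemma}\label{lem:NM}
Let $S\ge24d$ be even, $\theta\ge K_S^{10}$ and $\|\cF(0)\|_S\le\theta^{-10d}$. Then there is a smooth $w$ with $\cF(w)=0$ and $\|w\|_{S/2}\le2/\theta$.
\end{lemma}

\begin{proof}
Put $K=K_S$, $\theta_n=\theta^{(3/2)^n}$, $w_0=0$ and
\[
g_n=\cF(w_n),\qquad u_n=-\cF'(w_n)^{-1}g_n,\qquad v_n=\mathcal M_{\theta_n}u_n,\qquad w_{n+1}=w_n+v_n .
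\]
We prove by induction that
\[
\|w_n\|_{2d}\le\sum_{j<n}\theta_j^{-1}\le\frac2\theta,\qquad\|g_n\|_d\le\theta_n^{-10d},\qquad b_n:=1+\|w_n\|_S\le\theta_n^{4d+2}.
\]
By (N1) and (N3), these bounds imply $\|u_n\|_0\le K^3\theta_n^{-10d}$ and $\|u_n\|_{S-2d}\le K^3b_n$. Hence
\[
\|v_n\|_0\le K^4\theta_n^{-10d},\qquad\|v_n\|_{2d}\le K^4\theta_n^{-8d}\le\theta_n^{-1},\qquad\|v_n\|_S\le K^4\theta_n^{2d}b_n .
\]
In particular $b_{n+1}\le\theta_n^{2d+1}b_n\le\theta_{n+1}^{4d+2}$. By (N2) and (N4),
\[
\|g_{n+1}\|_d\le K\|u_n-v_n\|_{2d}+K\|v_n\|_{2d}^2\le\theta_n^{8d+3-S}+\theta_n^{1-16d}\le\theta_n^{-15d}=\theta_{n+1}^{-10d}.
\]
This closes the induction. Interpolation gives $\|v_n\|_{S/2}\le K^5\theta_n^{1-2d}\le\theta_n^{-1}$. Thus $w_n$ converges to a zero of $\cF$ with the stated bound.

For an even $S'>S$, the numbers $b_n'=1+\|w_n\|_{S'}$ satisfy $b'_{n+1}\le K'\theta_n^{2d}b_n'$ with some constant $K'$. Hence $b_n'=O(\theta_n^{4d+2})$ as $n\to\infty$, and the same interpolation gives convergence in the norm $\|\cdot\|_{S'/2}$. The limit is therefore smooth.
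\end{proof}

\end{document}
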